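\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}
\title{Comment on sub-core Kelvin waves in superfluid turbulence:
where one-dimensional propagation ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In their Comment~\cite{LN} on the simulations of Yepez \emph{et al.}~\cite{Y}, L'vov and Nazarenko argue that waves of the Gross-Pitaevskii equation (GPE) shorter than the core radius $a$ ignore the vortices and travel freely in three dimensions (3D). They conclude that a $k^{-3}$ spectrum in this range cannot belong to one-dimensional (1D) Kelvin waves. This conclusion has held up, since the $k^{-3}$ law was traced to the core of a single vortex~\cite{KB}. However, the argument conflicts with the theory of a \emph{straight} vortex, whose Kelvin branch stays bound to the core at all wavelengths~\cite{Fetter,Roberts}. Papoutsis, Apfel and Navon~\cite{PAN} recently computed this and further bound branches, described the core as a waveguide, and left the lifetimes of these modes open.

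Thus 1D propagation ends at $ka\sim1$ in one picture and never ends in the other. We prove that on the \emph{curved} lines of a turbulent flow it ends at a third scale, where the line departs from its tangent by $a$ over the distance $ka^2$. We use units in which $a\sim1$,
\begin{equation}\label{gp}
i\psi_t=-\Delta\psi+(|\psi|^2-1)\psi ,
\end{equation}
and fix an arbitrary time $T$. By a \emph{flow} we mean a solution $\Psi$ on $\mathbb R^3\times[0,T]$ that is bounded together with all its space derivatives. Any smooth solution in a periodic box is a flow. Constants $C$ may depend on $T$ and on these bounds, but not on $k$ or on the length scales $R,\ell$ introduced below. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm.

\medskip
\textbullet~Firstly, there is a necessary and sufficient condition for free propagation, valid for any flow. A small perturbation $u$ of $\Psi$ obeys
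\begin{equation}\label{bog}
iu_t=(L-W)u+\Psi^2\bar u,\qquad L=1-\Delta,\qquad W=2(1-|\Psi|^2).
\end{equation}
Let $D(k)$ be the supremum of $\|u(t)-e^{-itL}u_0\|$ over $t\le T$ and over all initial data $u_0$ of unit norm with wavevectors $|\bm p|\ge k$. Short waves are free when $D(k)$ is small. We compare $D$ with the density depletion met along straight rays,
\begin{equation}
q(\bm x,\bm p,t)=\int_0^tW(\bm x+2\bm ps,s)\,ds,\qquad
\Lambda(k)=\sup_{\bm x,\ |\bm p|\ge k,\ t\le T}|q| .
\end{equation}
Such ray integrals are familiar from high-energy potential scattering~\cite{EW}. Here they control the deviation from both sides.

\smallskip
\noindent\emph{Statement 1. For every $\theta\in(0,1)$ and all $k\ge1$,}
\begin{equation}\label{crit}
D(2k)\le C_\theta\,[\Lambda(k)+1/k]^\theta,\qquad
\Lambda(2k)\le C_\theta\,[D(k)+1/k]^\theta .
\end{equation}

To prove this we first remove the term $\Psi^2\bar u$. Let $iv_t=(L-W)v$, $v(0)=u_0$, and put $v_1=-\frac12L^{-1}(\Psi^2\bar v)$. Differentiation gives
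\[
(i\partial_t-L)v_1=\Psi^2\bar v+\tfrac12L^{-1}\big\{[\Psi^2,L]-i(\Psi^2)_t-\Psi^2W\big\}\bar v .
\]
The braces contain a first-order operator with smooth bounded coefficients. Hence the last term, like $v_1$ itself, has norm at most $C\|v\|_{H^{-1}}$. Multiplication by $W$ is bounded on $H^{-1}$, so $\|v\|_{H^{-1}}\le C\|u_0\|_{H^{-1}}$. Thus $v+v_1$ solves Eq.~(\ref{bog}) up to an error of this size, and Gronwall's inequality gives
\begin{equation}\label{nf}
\|u-v\|\le C\|u_0\|_{H^{-1}} .
\end{equation}
For the data in the definition of $D(k)$ this is $O(1/k)$.

Next write $v=e^{-itL}U(t)u_0$, so that $U$ is unitary and $\dot U=i\tilde WU$ with $\tilde W=e^{itL}We^{-itL}$. The operator $Q(t)=\int_0^t\tilde W\,ds$ is exactly the Weyl quantization $\Op(q)$, because $L$ is quadratic in momentum. Integration by parts and a rearrangement of $U-1=i\int_0^t\tilde WU\,ds$ give, respectively,
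\begin{equation}\label{ids}
U-1=iQU+\int_0^tQ\tilde WU\,ds,\qquad
iQ=U-1-i\int_0^t\tilde W(U-1)\,ds .
\end{equation}
Take a smooth function $0\le m\le1$ that vanishes for $|\bm p|\le1$ and equals one for $|\bm p|\ge2$. Put $\Pi=m(-i\nabla/k)$ and $q_k=q\,m(\bm p/k)$. All derivatives of $q$ in $(\bm x,\bm p)$ are bounded, and those of $m(\bm p/k)$ are $O(1/k)$. The Weyl calculus~\cite{DS} therefore gives $Q\Pi=\Op(q_k)+O(1/k)$ and $[\Pi,W]=O(1/k)$. The latter implies $[\Pi,\tilde W]=O(1/k)$ and $[\Pi,U]=O(1/k)$.

Apply the first identity in (\ref{ids}) to $u_0=\Pi u_0$ and commute $\Pi$ to the left until it meets $Q$. Multiply the second identity by $\Pi$ from the right. With (\ref{nf}), this yields
\begin{equation}\label{two}
D(2k)\le C\big[\sup_t\|\Op(q_k)\|+1/k\big],\qquad
\sup_t\|\Op(q_k)\|\le C[D(k)+1/k].
\end{equation}
Since $\Lambda(2k)\le\sup|q_k|\le\Lambda(k)$, it remains to compare $\|\Op(q_k)\|$ with $\sup|q_k|$.

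By the Calder\'on-Vaillancourt theorem~\cite{DS}, $\|\Op(q_k)\|$ is bounded by finitely many derivatives of $q_k$. Interpolating them between $\sup|q_k|$ and the bounded derivatives of high order gives $\|\Op(q_k)\|\le C_\theta(\sup|q_k|)^\theta$. For the converse, take a Schwartz function $\phi$ on $\mathbb R^6$ with unit integral and vanishing higher moments, and put $\phi_M=M^6\phi(M\,\cdot)$, $M\ge1$. Then $|q_k-q_k*\phi_M|\le C_NM^{-N}$ for every $N$, and
\[
(q_k*\phi_M)(\zeta)=(2\pi)^3\,\mathrm{Tr}\big[\Op(q_k)\,\Op(\phi_M(\zeta-\cdot))\big].
\]
The trace norm of the second factor is bounded by the $L^1$ norms of the derivatives of $\phi_M$ up to order seven~\cite{DS}, hence by $CM^7$. So $\sup|q_k|\le CM^7\|\Op(q_k)\|+C_NM^{-N}$. Optimizing over $M$, with $N$ large, gives $\sup|q_k|\le C_\theta\|\Op(q_k)\|^\theta$. This proves (\ref{crit}).

To pass to the nonlinear equation we use the modulation space $\mathcal M=M^{\infty,1}$. It is a Banach algebra with $C_b^4\subset\mathcal M\subset L^\infty$. Its norm is unchanged by multiplication by a plane wave, and $e^{it\Delta}$ is bounded on it uniformly for $|t|\le T$~\cite{BO}. Duhamel's formula and Gronwall's inequality in $\mathcal M$ then have two consequences.

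(i) If $u_0\in L^2$ and $\|u_0\|_{\mathcal M}\le\delta$ is small, the solution $\psi$ of (\ref{gp}) starting from $\Psi(0)+u_0$ exists up to time $T$, and $|\psi-\Psi|\le C\delta$. The terms omitted from (\ref{bog}) then have norm at most $C\delta\|\psi-\Psi\|$, so
\begin{equation}\label{nl}
\|\psi-\Psi-v\|\le C\big(\|u_0\|_{H^{-1}}+\delta\|u_0\|\big).
\end{equation}

(ii) Let $\Psi_0$ and all its derivatives be bounded, and let $\mathcal E=\Delta\Psi_0+(1-|\Psi_0|^2)\Psi_0$ be $O(\epsilon)$ with all its derivatives. For small $\epsilon$, the solution starting from $\Psi_0$ is a flow, and $\Psi-\Psi_0=O(\epsilon)$ with all its space derivatives. Indeed, the difference starts from zero and is driven only by $\mathcal E$, and its derivatives obey linear equations.

\medskip
\textbullet~Secondly, in a smooth tangle with curvature radii of order $R\gg1$, waves become free at $k\sim\sqrt R$, and Kelvin waves are guided below this wavenumber.

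Write $\bm x=(\bm y,z)$, and let $\Phi(\bm y)=f(r)e^{i\varphi}$ be the straight unit vortex. Its derivatives of every positive order are $O(1/(1+r))$, and $w=2(1-f^2)$ lies between two positive multiples of $1/(1+r^2)$~\cite{HH}. The 2D operator $h=-\Delta_\perp-w$ has an isolated ground state $\chi>0$, $\|\chi\|=1$, with eigenvalue $-E_0$. Ref.~\cite{PAN} finds $E_0\approx0.79$. The mode $\chi e^{ikz}$ is the short Kelvin wave: added to $\Phi$, it displaces the zero line into a helix.

Let $\gamma$ be any fixed smooth knot or link with nowhere vanishing curvature, and let $d(\bm x)$ be the distance to $R\gamma$. We consider flows with vortex lines along $R\gamma$ and standard cores,
\begin{equation}\label{tangle}
W(\bm x,t)=w(d(\bm x))+O(1/R),\qquad 0\le t\le T .
\end{equation}
Such flows exist. Choose a smooth map $G:\mathbb R^3\to\mathbb R^2$ that vanishes exactly on $\gamma$ and is constant at infinity. Near $\gamma$ let it give the coordinates in an orthonormal normal frame; the frame defined by a Seifert surface permits this. Put $\mathcal G(\bm x)=RG(\bm x/R)$ and $\Psi_0=\Phi(\mathcal G)$. Then
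\[
\mathcal E=\partial_i\partial_j\Phi\,(\nabla\mathcal G_i\cdot\nabla\mathcal G_j-\delta_{ij})+\partial_i\Phi\,\Delta\mathcal G_i .
\]
The bracket is $O(|\mathcal G|/R)$, while its derivatives and $\Delta\mathcal G$ are $O(1/R)$. So (ii) applies with $\epsilon=1/R$ and gives (\ref{tangle}).

To launch a Kelvin wave, describe the line near one of its points as $\bm y=\bm X(z)$ with $\bm X(0)=0$. Take the tangent wavevector $\bm k=k(\bm X'(0),1)$ and a fixed Schwartz function $g$ with $\|g\|=1$. Define the envelope $A$ of the \emph{exact} solution of (\ref{gp}) by
\begin{equation}\label{packet}
\psi=\Psi+\delta\,e^{i\bm k\cdot\bm x-i(|\bm k|^2+1)t}A(\bm x-2\bm kt,t),\qquad A(\bm x,0)=\chi(\bm y)g(z).
\end{equation}
Seen from the ray $2\bm kt$, the core lies at $\bm Y(t)=\bm X(2kt)-2kt\bm X'(0)$. The Kelvin mode directed along the line at that point, and the fraction of the wave that remains in it, are
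\[
\chi_t=e^{i\dot{\bm Y}\cdot(\bm y-\bm Y)/2}\chi(\bm y-\bm Y),\qquad
\mathcal P(t)=\int\big|\langle\chi_t,A(\cdot,z,t)\rangle\big|^2dz .
\]
For the smooth tangle we put the $z$ axis along the tangent and the $y_1$ axis along the principal normal. We denote the local radius of curvature by $R_c\sim R$.

\smallskip
\noindent\emph{Statement 2. Let $k,R\to\infty$ in a flow obeying (\ref{tangle}).}

\emph{(a) $D(k)\to0$ if and only if $k/\sqrt R\to\infty$. In that case no wave stays in the cores: $\int_0^T\!\!\int w(d)|u|^2\,d\bm x\,dt\to0$, uniformly over the data in the definition of $D(k)$.}

\emph{(b) If $\delta\to0$ and $2k^2/R_c\to F\in[0,\infty)$, then uniformly on $[0,T]$}
\begin{equation}\label{stark}
\mathcal P(t)\to P_F(t)=\big|\langle\chi,e^{-it(h+Fy_1)}\chi\rangle\big|^2 .
\end{equation}

\emph{(c) $P_0\equiv1$, whereas $P_F(t)\to0$ as $t\to\infty$ for every $F>0$. For each $c<\frac23E_0^{3/2}$, one has $P_F(t)\to1$ as $F\to0$, uniformly for $t\le e^{c/F}$.}
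\smallskip

In the times allowed by (c) the line moves $Ft^2\gg1$ core radii away from the ray, so the wave really follows the bend. The mechanism is the bending loss of an optical fibre, where it is classical to replace a bend by a linear potential~\cite{HHar,Marcuse}.

For (a), take any straight line and project $\gamma$, parametrized by arc length, on the plane normal to it. Since $\gamma'$ and $\gamma''$ are independent, the projection satisfies $|\gamma_\perp'|+|\gamma_\perp''|\ge1/C$, uniformly in the direction of the line. Hence $\gamma$ splits into a bounded number of arcs, on each of which one component of $\gamma_\perp$ has its first or second derivative bounded away from zero. On such an arc this component is within $\rho$ of a given value on at most two intervals, of length $O(\sqrt\rho)$. After rescaling, the part of the line where $d\le r$ has length at most $C(\sqrt{Rr}+r)$. Summing over $r=2^j$, with $w\le C/(1+d^2)$, we get $\int w(d)\,ds\le C\sqrt R$ along every line. On the other hand, $d\le1$ on a segment of length $\sqrt R/C$ of any tangent line. Therefore
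\[
C^{-1}\min(1,\sqrt R/k)-C/R\le\Lambda(k)\le C(\sqrt R/k+1/R),
\]
and (\ref{crit}) gives the equivalence. The last claim of (a) follows from $\int_0^T\langle u,Wu\rangle dt=\langle u_0,Q(T)u_0\rangle+O(D(k))$ and the bound on $Q\Pi$ obtained above.

For (b), let $B(\bm y,t)$ describe a particle in a moving 2D well,
\begin{equation}\label{well}
iB_t=-\Delta_\perp B-w(\bm y-\bm Y(t))B,\qquad B(0)=\chi ,
\end{equation}
and put $A_*=B\,e^{it\partial_z^2}g$. By Galilean invariance, the envelope of $v$ solves the Schr\"odinger equation with potential $-W(\bm x+2\bm kt,t)$. The initial perturbation has $\mathcal M$ norm $O(\delta)$ and $H^{-1}$ norm $O(\delta/k)$. So (\ref{nl}) and Duhamel's formula give
\begin{equation}\label{err}
\|A-A_*\|\le C(\delta+1/k)+\int_0^T\big\|[W(\bm x+2\bm kt,t)-w(\bm y-\bm Y(t))]A_*\big\|\,dt .
\end{equation}
When this is small, $\mathcal P$ is close to $P=|\langle\chi_t,B\rangle|^2$. Both $B$ and $\chi_t$ depend continuously on $\bm Y\in C^1[0,T]$. The substitution
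\[
B=\exp\Big[\tfrac i2\dot{\bm Y}\cdot(\bm y-\bm Y)+\tfrac i4\int_0^t|\dot{\bm Y}|^2ds\Big]\,b(\bm y-\bm Y,t)
\]
passes to the frame of the well, where
\begin{equation}\label{acc}
ib_t=\big(h+\tfrac12\ddot{\bm Y}\cdot\bm y\big)b,\qquad P=|\langle\chi,b\rangle|^2 .
\end{equation}
In the present case $\bm X(z)=z^2\bm e_1/2R_c+O(|z|^3/R^2)$ and $k=O(\sqrt R)$. Hence $\bm Y\to Ft^2\bm e_1$ in $C^1$, and $d(\bm x+2\bm kt)\to|\bm y-Ft^2\bm e_1|$ at each $\bm x,t$. The integral in (\ref{err}) tends to zero by dominated convergence, and (\ref{acc}) gives (\ref{stark}).

For (c), recall that a Stark Hamiltonian has purely absolutely continuous spectrum if its potential is smooth and is $O(1/r)$ at infinity together with its derivatives~\cite{HMS}. Thus $P_F(t)\to0$ by the Riemann-Lebesgue lemma. The lifetime bound follows from Agmon's method~\cite{Agmon}. Fix $0<\epsilon<E_0/4$, and choose $r_0$ so that $w\le\epsilon/2$ for $r\ge r_0$. Put $V=\max(Fy_1,-E_0+3\epsilon)$. The essential spectrum of $h+V$ lies above $-E_0+3\epsilon$. For small $F$, the trial function $\chi$ shows that $h+V$ has a normalized ground state $\chi_F>0$ with eigenvalue $e_F\le-E_0+CF\le-E_0+\epsilon/2$. Define
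\[
S(y_1)=\int_{y_1}^{-r_0}(V+E_0-2\epsilon)^{1/2}\,dy\quad\text{for }y_1<-r_0,
\]
and $S=0$ elsewhere. The eigenvalue equation gives
\[
\int|\nabla(e^S\chi_F)|^2+\int(V-w-e_F-S'^2)\,e^{2S}\chi_F^2=0 ,
\]
where $S$ is first truncated at a height that is later sent to infinity. The bracket is at least $\epsilon$ for $y_1<-r_0$ and at least $-2$ elsewhere. Hence $\|e^S\chi_F\|\le C_\epsilon$.

Since $S$ grows at least linearly as $y_1\to-\infty$, we have $\langle\chi_F,V\chi_F\rangle\ge-CF$. Then $\langle\chi_F,h\chi_F\rangle\le-E_0+CF$, and the spectral gap of $h$ gives $\|\chi_F-\chi\|\le C\sqrt F$. Moreover, $(h+Fy_1-e_F)\chi_F=(Fy_1-V)\chi_F$ is supported in $y_1\le y_*=-(E_0-3\epsilon)/F$, so its norm is at most $Ce^{-S(y_*)}$. Consequently
\[
\big\|e^{-it(h+Fy_1)}\chi-e^{-ie_Ft}\chi\big\|\le C\sqrt F+Ct\,e^{-S(y_*)},\qquad
S(y_*)=\frac{2[(E_0-2\epsilon)^{3/2}-\epsilon^{3/2}]}{3F}-O(1).
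\]
Taking $\epsilon$ small completes the proof.

\medskip
\textbullet~Thirdly, a line that carries a cascade of long Kelvin waves is rough, and the crossover then has a different exponent. There are two reference spectra for the squared amplitudes of these waves, both of the form (wavenumber)$^{-\beta}$. Kozik and Svistunov (KS) obtained $\beta=17/5$~\cite{KS}, which they have recently defended anew~\cite{KS2}. L'vov and Nazarenko (LN) obtained $\beta=11/3$~\cite{LN2}. We treat all $3<\beta<5$, with the random line
\begin{equation}\label{rand}
X_1+iX_2=\sigma\ell\sum_{1\le|n|\le\ell}|n|^{-\beta/2}\xi_n\,(e^{inz/\ell}-1).
\end{equation}
Here the $\xi_n$ are independent standard complex Gaussians, $\ell$ is the outer scale, and $\sigma$ is the typical slope. The flow starts from $\Psi_0=\Phi(\bm y-\bm X(z))$, and the wave is launched as in (\ref{packet}). Define
\begin{equation}\label{kstar}
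k_*=\tfrac12\big(\ell^{\beta-3}/\sigma^2\big)^{1/(\beta-1)},\qquad \mu=(k/k_*)^{(\beta-1)/2}.
\end{equation}
Let $Z=Z_1+iZ_2$ be the centred circular Gaussian process with covariance
\[
\mathbb E\,Z(t)\overline{Z(s)}=\int_{-\infty}^\infty|\omega|^{-\beta}\,\vartheta(\omega t)\overline{\vartheta(\omega s)}\,d\omega,\qquad \vartheta(x)=e^{ix}-1-ix .
\]
Its derivative is a fractional Brownian motion of index $(\beta-3)/2$. Let $P^\mu(t)$ be the value of $P$ for Eq.~(\ref{well}) with $\bm Y=\mu\bm Z$.

\smallskip
\noindent\emph{Statement 3. Let $\delta$, $\sigma$, $1/k$ and $k/\ell$ tend to zero, and fix $t\in(0,T]$.}

\emph{(a) If $k/k_*\to0$, then $\mathcal P(t)\to1$ in probability. If $\mu\to\mu_0\in(0,\infty)$, then $\mathcal P(t)\to P^{\mu_0}(t)$ in law. If $k/k_*\to\infty$, then $\mathcal P(t)\to0$ and $\|A-e^{it\Delta}(\chi g)\|\to0$ in probability, so the wave is free.}

\emph{(b) The loss rate from the Kelvin mode is $\Gamma_\beta\,(k/k_*)^{\beta-1}$, in the sense that}
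\begin{equation}\label{rate}
\lim_{t\to\infty}\,\lim_{\mu\to0}\frac{1-\mathbb EP^\mu(t)}{\mu^2t}=\Gamma_\beta
=\frac\pi2\big\langle y_1\chi,(h+E_0)^{4-\beta}y_1\chi\big\rangle>0 .
\end{equation}

Part (b) is the counterpart of the microbending loss of fibres~\cite{Petermann}.

For (a), put $\eta=\max|\bm X'|$. By (\ref{rand}), the increments of $\bm X'$ have variance at most $C\sigma^2|(z-z')/\ell|^{\beta-3}$. Kolmogorov's continuity criterion then gives $\eta=O(\sigma)$ in probability, uniformly in $\ell$. The wavenumbers in (\ref{rand}) do not exceed one, so by Bernstein's inequality all higher derivatives of $\bm X$ are also $O(\eta)$. Thus (ii) applies to $\mathcal E=(\bm X'\cdot\nabla)^2\Phi-\bm X''\cdot\nabla\Phi$ with $\epsilon=\eta$, with probability tending to one. It gives
\[
W(\bm x+2\bm kt,t)=w(\bm y-\bm Y(t))+O\big(\eta(1+|z|)\big).
\]
By (\ref{err}), $\|A-A_*\|\le C(\delta+1/k+\eta)$, however large $\bm Y$ may be.

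With $\omega_n=n\,\Delta\omega$ and $\Delta\omega=2k/\ell$, we have exactly
\[
Y_1+iY_2=\mu\sum_{1\le|n|\le\ell}|\omega_n|^{-\beta/2}(\Delta\omega)^{1/2}\,\xi_n\,\vartheta(\omega_nt).
\]
The covariance of $\bm Y/\mu$ is therefore a Riemann sum over $|\omega|\le2k$ for that of $\bm Z$. It converges because $3<\beta<5$. The increments of $\dot{\bm Y}/\mu$ have variance at most $C|t-s|^{\beta-3}$, which gives tightness. Hence $\bm Y/\mu\to\bm Z$ in law in $C^1[0,T]$, and the first two claims follow from the continuity of $P$ in $\bm Y$. If $\mu\to\infty$, then $|\bm Y(s)|\to\infty$ in probability for each $s>0$. So
\[
\|B-e^{it\Delta_\perp}\chi\|\le\int_0^T\big\|w(\cdot-\bm Y(s))\,e^{is\Delta_\perp}\chi\big\|\,ds\to0
\]
in mean, by bounded convergence. Also $\chi_t$ tends weakly to zero, which gives the third claim.

For (b), note that the first two derivatives of $w$ are bounded. By (\ref{well}), $B$ is twice differentiable in $\mu$, and so is $\chi_t$. Their $j$th derivatives have norms $O(\|\bm Z\|_{C^1}^j)$, $j=1,2$. The component of $B$ orthogonal to $\chi_t$ vanishes at $\mu=0$. Hence
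\[
\sqrt{1-P^\mu}=\mu\|b_1\|+O(\mu^2\|\bm Z\|_{C^1}^2),
\]
where $b_1$ is linear and bounded in $\bm Z\in C^1$. For smooth $\bm Z$, Eq.~(\ref{acc}) identifies it, up to a phase, as
\[
b_1=-\frac i2\int_0^te^{-i(t-s)(h+E_0)}\,\ddot{\bm Z}(s)\cdot\bm y\,\chi\,ds .
\]
One integration by parts extends this formula to $\bm Z\in C^1$. The two components of $\ddot{\bm Z}$ are independent, each with spectral density $\frac12|\omega|^{4-\beta}$, and $\|\bm Z\|_{C^1}$ has finite moments. Let $\nu$ be the spectral measure of $h+E_0$ in the state $y_1\chi$. Then
\[
\lim_{\mu\to0}\frac{1-\mathbb EP^\mu(t)}{\mu^2}=\mathbb E\|b_1\|^2
=\int d\nu(\Omega)\int d\omega\,|\omega|^{4-\beta}\,\frac{\sin^2[(\omega-\Omega)t/2]}{(\omega-\Omega)^2}.
\]
Since $y_1\chi\perp\chi$, the support of $\nu$ is separated from zero, and $\int\Omega\,d\nu=\|\chi\|^2=1$. Also $|4-\beta|<1$. After division by $t$, the inner integral is thus bounded by $C\Omega$ for $t\ge1$ and tends to $\frac\pi2\Omega^{4-\beta}$. Dominated convergence gives (\ref{rate}).

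\medskip
\textbullet~In summary, a wavelength below the core radius does not by itself make a wave free, and the binding found on a straight vortex does not persist to arbitrary $k$ on a curved one. Free propagation is decided by the criterion (\ref{crit}). In dimensional form, the crossover from 1D to 3D propagation lies at
\[
k_*a\sim\Big(\frac Ra\Big)^{1/2}\ \text{(smooth lines)},\qquad
k_*a\sim\sigma^{-3/4}\Big(\frac\ell a\Big)^{1/4}\ \text{(LN)},\qquad
k_*a\sim\sigma^{-5/6}\Big(\frac\ell a\Big)^{1/6}\ \text{(KS)}.
\]
Below it, the loss rate on a turbulent line scales as $k^{8/3}$ for the LN spectrum and as $k^{12/5}$ for the KS spectrum. These results are asymptotic and hold for arbitrary but fixed $T$. In particular, the long-time laws in Statements 2(c) and 3(b) concern the limiting functions $P_F$ and $P^\mu$, and the lifetime in 2(c) is only a lower bound. The guided window does not restore the Kelvin wave reading of the $k^{-3}$ spectrum, which an unperturbed vortex already produces~\cite{KB}. The separate question raised in Ref.~\cite{LN} about the $k^{-5/3}$ range is not addressed here.

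\begin{thebibliography}{99}
\bibitem{LN} V.~S. L'vov and S. Nazarenko, Comment on Ref.~\cite{Y}, arXiv (September 2009); Phys. Rev. Lett. \textbf{104}, 219401 (2010).
\bibitem{Y} J. Yepez, G. Vahala, L. Vahala, and M. Soe, Phys. Rev. Lett. \textbf{103}, 084501 (2009).
\bibitem{KB} G. Krstulovic and M. Brachet, arXiv:0911.1749; C. Nore, M. Abid, and M.~E. Brachet, Phys. Fluids \textbf{9}, 2644 (1997).
\bibitem{Fetter} A.~L. Fetter, Ann. Phys. (N.Y.) \textbf{70}, 67 (1972).
\bibitem{Roberts} P.~H. Roberts, Proc. R. Soc. Lond. A \textbf{459}, 597 (2003).
\bibitem{PAN} E. Papoutsis, N. Apfel, and N. Navon, \emph{Core-bound waves on a Gross-Pitaevskii vortex}, arXiv:2603.05505.
\bibitem{EW} V. Enss and R. Weder, J. Math. Phys. \textbf{36}, 3902 (1995).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chaps. 7 and 9.
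\bibitem{BO} \'A. B\'enyi, K. Gr\"ochenig, K.~A. Okoudjou, and L.~G. Rogers, J. Funct. Anal. \textbf{246}, 366 (2007); \'A. B\'enyi and K.~A. Okoudjou, Bull. London Math. Soc. \textbf{41}, 549 (2009).
\bibitem{HH} R.-M. Herv\'e and M. Herv\'e, Ann. Inst. H. Poincar\'e C \textbf{11}, 427 (1994); X. Chen, C.~M. Elliott, and T. Qi, Proc. R. Soc. Edinburgh A \textbf{124}, 1075 (1994).
\bibitem{HHar} M. Heiblum and J.~H. Harris, IEEE J. Quantum Electron. \textbf{11}, 75 (1975).
\bibitem{Marcuse} D. Marcuse, J. Opt. Soc. Am. \textbf{66}, 216 (1976).
\bibitem{HMS} I. Herbst, J.~S. M{\o}ller, and E. Skibsted, Commun. Math. Phys. \textbf{174}, 261 (1995); J. Sahbani, J. Math. Phys. \textbf{41}, 8006 (2000).
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{KS} E. Kozik and B. Svistunov, Phys. Rev. Lett. \textbf{92}, 035301 (2004).
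\bibitem{KS2} E. Kozik and B.~V. Svistunov, arXiv:2612.49576.
\bibitem{LN2} V.~S. L'vov and S. Nazarenko, JETP Lett. \textbf{91}, 428 (2010).
\bibitem{Petermann} K. Petermann, Electron. Lett. \textbf{12}, 107 (1976).
\end{thebibliography}
\end{document}
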